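\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[a4paper,hmargin=30mm,vmargin=32mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{question}{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Data}{\mathcal D}
\newcommand{\sen}{\overline\nabla}
\newcommand{\W}{\mathsf W}
\newcommand{\Dir}{\mathsf D}
\newcommand{\Lop}{\mathsf L}
\newcommand{\B}{\mathcal B}
\newcommand{\Sp}{\mathbb S}
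\newcommand{\p}{\partial}

\title[Obstructions to DEC fill-ins]{Obstructions to DEC fill-ins with small mean curvature, and a sharp positive mass theorem with untrapped boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the connection one-form of spacetime Bartnik data can by itself prevent the data from bounding an initial data set with the dominant energy condition (DEC). In every dimension, for every boundary metric and every one-form outside an explicit nowhere dense class, large multiples of the one-form admit no spin DEC fill-in with prescribed untrapped mean curvature vector, however small that vector is.

In dimension three this obstruction does not come from negative mass. We prove a sharp positive mass theorem for initial data with spherical boundary whose hypothesis does not involve the curl of the one-form. It applies to every time-flat boundary of nonnegative Hawking mass. The same method shows that an untrapped time-flat sphere bounding a spacelike domain of Minkowski space lies in a hyperplane.

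Finally, we prove a conjecture of Ellithy, Kakkat and McCormick in a strengthened form. If Bartnik data has no fill-in with horizon, then each of its DEC fill-ins lies in a null dust spacetime with a causal Killing field.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(\Sigma,\gamma)$ be a closed Riemannian manifold and $H$ a positive function on it. Whether $(\Sigma,\gamma,H)$ bounds a compact manifold of nonnegative scalar curvature depends on the size of $H$. Large $H$ is excluded by positive mass theorems or by the spinor identities behind them \cite{ShiTam,FHH,Bar26}. In the other direction, Jauregui \cite{Jauregui} constructed fill-ins of spheres with $R_\gamma>0$ and small $H$.

This article is about the corresponding problem in general relativity. An \emph{initial data set} $(\Omega,g,K)$ consists of a Riemannian $n$-manifold and a symmetric $2$-tensor. It satisfies the \emph{dominant energy condition} (DEC) if $\mu\geq|J|$, where
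\[
2\mu=R_g-|K|^2+(\tr K)^2,\qquad J=\dive K-d\tr K .
\]
A boundary component $\Sigma$ with unit normal $\nu$ inherits \emph{Bartnik data} $\Data=(\Sigma,\gamma,H,P,\omega)$, where $P=\tr_\Sigma K$ and $\omega=K(\nu,\cdot)|_{T\Sigma}$. The data is \emph{untrapped} if $H>|P|$.

\begin{question}
Which Bartnik data bound a compact initial data set satisfying the DEC, if further boundary components are allowed when they are marginally trapped?
\end{question}

Ellithy, Kakkat and McCormick \cite{EKM} recently proved the first existence theorems outside time symmetry. All of their hypotheses restrict $\omega$ in terms of the intrinsic curvature. The known obstructions do not account for such a restriction. Those of Tsang \cite{Tsang} and Raulot \cite{Raulot22} need $H-\sqrt{P^2+|\omega|^2}$ to be large, so they weaken as $\omega$ grows, and those of \cite{Raulot26} need $H^2-P^2$ to be large. Related results are in \cite{BBCH,KKL}. Our main theorem shows that $\omega$ is an obstruction in its own right. We state the results here and refer in parentheses to the full versions.

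Call a one-form $\omega$ \emph{degenerate} if, at every point where $\omega\neq0$, we have $\nabla\omega(\xi,\xi)=0$ for all vectors $\xi$ that are parallel or orthogonal to $\omega$. A degenerate form is divergence free and has constant length along its flow lines. The nondegenerate forms are therefore open and dense.

\begin{introthm}[Theorem \ref{thm-obstruction}]\label{intro-1}
Let $n\geq3$, let $(\Sigma^{n-1},\gamma)$ be closed, and let $\omega$ be nondegenerate. For every $k$ there is $t_0$ such that, whenever
\[
t\geq t_0\qquad\text{and}\qquad H-|P|\geq t^{-k},
\]
the data $(\Sigma,\gamma,H,P,t\omega)$ has no spin DEC fill-in, with or without horizon. For $n=3$ the spin assumption can be dropped.
\end{introthm}

The restriction to untrapped data is essential, since data with $H+P<0$ has a fill-in with horizon for every $\omega$ (Remark \ref{rem-trapped}).

Obstructions to fill-ins usually arise from an asymptotically flat extension of negative mass. In dimension three, the next theorem shows that the coexact part of $\omega$ never produces one when the remaining data is small. Recall that a boost of the normal frame changes $\omega$ by an exact form, so we can always arrange $\dive\omega=0$.

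\begin{introthm}[Theorem \ref{thm-pmt} and Corollary \ref{cor-hawking}]\label{intro-2}
Let $(M^3,g,K)$ be an orientable asymptotically flat initial data set satisfying the DEC, whose boundary $\Sigma$ is a sphere. Boost the Bartnik data of $\Sigma$, taken with respect to the normal pointing into $M$, so that $\dive\omega=0$. If
\begin{equation}\label{eq-intro-pmt}
\int_\Sigma\max\{H+|P|,0\}^2\leq16\pi,
\end{equation}
then the ADM energy and momentum satisfy $E\geq|p|$. The constant $16\pi$ is optimal.
\end{introthm}

Condition \eqref{eq-intro-pmt} involves neither the curvature of $\gamma$ nor the size of $\omega$. It is a special case of a spectral condition $\lambda(\Data)\geq1$, which holds for every untrapped sphere that has a DEC fill-in. For untrapped boundaries in dimension three, Theorem \ref{thm-pmt} therefore contains the positive mass theorems of \cite{EKM}, which are proved by attaching fill-ins. By Theorem \ref{intro-1}, it also covers data for which no fill-in exists. In time symmetry, results of this type are due to Herzlich \cite{Herzlich} and Miao \cite{Miao}, and spectral boundary conditions for general $K$ were developed by Bartnik and Chru\'sciel \cite{BC}.

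Following Bray and Jauregui \cite{BJ}, a surface with spacelike mean curvature vector is \emph{time flat} if $\dive\omega=0$ in the frame where $P=0$. They introduced these surfaces as a class on which the Hawking mass might bound the total mass from below. For a time-flat sphere, Theorem \ref{intro-2} says that \emph{nonnegative Hawking mass implies $E\geq|p|$}. Chen, Wang and Wang \cite{CWW} studied whether time-flat surfaces in Minkowski space must lie in hyperplanes. They proved local rigidity theorems, and global ones under further hypotheses such as symmetry. We obtain a global result with no symmetry or convexity.

\begin{introthm}[Theorem \ref{thm-timeflat}]\label{intro-3}
An untrapped time-flat sphere that bounds a compact spacelike hypersurface in $\mathbb R^{3,1}$ lies in a spacelike hyperplane.
\end{introthm}

Our last result describes the borderline between existence and non-existence.

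\begin{introthm}[Theorem \ref{thm-stationary}]\label{intro-4}
Let $n\geq3$, and suppose that $\Data$ has no DEC fill-in with horizon. Then the interior of every DEC fill-in of $\Data$ is a slice of a spacetime with a nowhere vanishing causal Killing field $Y$. The spacetime is vacuum wherever $Y$ is timelike, and elsewhere its matter is null dust moving along $Y$.
\end{introthm}

It was conjectured in \cite[Section 3.5]{EKM} that such fill-ins are null perfect fluid Killing initial data. Theorem \ref{intro-4} proves this, and adds that the pressure vanishes and that the Killing field is causal. The dust need not vanish (Remark \ref{rem-pp}).

The proof of Theorem \ref{intro-1} begins with the observation that DEC data also satisfies the DEC relative to every negative cosmological constant. Witten's identity \cite{Witten} then bounds a family of non-self-adjoint boundary operators from below. Using Killing connections on manifolds with boundary goes back to \cite{HMR}, and they are applied to fill-ins in \cite{Bar26}. The new step is to take the cosmological constant of the same order as $|t\omega|^2$. The boundary operator then has approximate zero modes, of the kind found by H\"ormander for non-solvable equations \cite{Hormander} (see \cite{DSZ} for the semiclassical version). With zero cosmological constant and $n=3$, the coexact part of $\omega$ acts on boundary spinors only by a phase. This leads to Theorems \ref{intro-2} and \ref{intro-3}. Here the weighted eigenvalue that we use is modelled on that of Hijazi and Montiel \cite{HM}, and the complex-analytic view of the boundary term is familiar from Dougan and Mason \cite{DM}. Theorem \ref{intro-4} builds on the modified constraint map of Corvino and Huang \cite{CH} and on the work of Huang and Lee \cite{HL}, as anticipated in \cite{EKM}.

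These results do not answer the Question completely. Theorem \ref{intro-1} says nothing about degenerate forms, which include Killing fields. Theorem \ref{intro-2} gives the sign of the mass, and we do not prove that the Hawking mass is a lower bound.

Section \ref{sec-setup} fixes conventions. Theorem \ref{intro-1} is proved in Section \ref{sec-obstruction}, Theorems \ref{intro-2} and \ref{intro-3} in Section \ref{sec-pmt}, and Theorem \ref{intro-4} in Section \ref{sec-stationary}. Appendix \ref{app} contains a deformation lemma needed in Section \ref{sec-stationary}.

\section{Setup and Definitions}\label{sec-setup}

All data is smooth, $n\geq3$, and $\Sigma$ is closed, connected and orientable. We identify vectors with one-forms and omit volume elements.

\subsection{Bartnik data and fill-ins}

We write $\II=\nabla\nu$, so that $H=\tr\II$, and we denote the null expansions by $\theta_\pm=H\pm P$. A hypersurface with $\theta_+=0$ is a MOTS, and one with $\theta_-=0$ is a MITS. The boost with angle $f\in C^\infty(\Sigma)$ replaces $(\theta_\pm,\omega)$ by $(e^{\pm f}\theta_\pm,\omega+df)$. We use the terminology of \cite{EKM}.

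\begin{defn}
Let $(\Omega,g,K)$ be compact and connected and satisfy the DEC. Suppose that a component $\Sigma$ of $\p\Omega$ induces $\Data$ with respect to the outward normal. If $\p\Omega=\Sigma$, we call $(\Omega,g,K)$ a \emph{DEC fill-in} of $\Data$. If there are other components, and each is a MOTS or a MITS for the normal pointing into $\Omega$, we call it a \emph{DEC fill-in with horizon}.
\end{defn}

\begin{rem}\label{rem-trapped}
All data with $\theta_+<0$ has a DEC fill-in with horizon. On $[-\delta,0]\times\Sigma$, define $H(s)$ and $P(s)$ by $\theta_+(s)=(1+s/\delta)\theta_+$ and $\theta_-(s)=\theta_--s/\delta$. Solve $(n-1)\p_sw=H(s)$ with $w(0)=0$, and set
\[
g=ds^2+e^{2w}\gamma,\qquad K=\tfrac{P(s)}{n-1}e^{2w}\gamma+\omega\otimes ds+ds\otimes\omega .
\]
As $\delta\to0$, we have $\mu\pm J(\p_s)=-\p_s\theta_\pm(s)+O(1)\geq c/\delta$, while the tangential part of $J$ stays bounded. So the DEC holds for small $\delta$, and $\{s=-\delta\}$ is a MOTS.
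\end{rem}

\subsection{Spinors}

Let $(\Omega,g,K)$ be spin, and let $\Sp=S\oplus S$ be two copies of the complex spinor bundle. Put
\[
\alpha(X)(\psi_1,\psi_2)=(iX\cdot\psi_1,-iX\cdot\psi_2),\qquad\beta(\psi_1,\psi_2)=(\psi_2,\psi_1).
\]
These endomorphisms are self-adjoint, with $\alpha(X)^2=|X|^2$, $\beta^2=1$ and $\alpha(X)\beta=-\beta\alpha(X)$. Write $\alpha_i=\alpha(e_i)$ for an orthonormal frame. For $m\in\mathbb R$, define
\begin{align*}
\sen_X&=\nabla_X+\tfrac12\alpha(KX)+\tfrac{im}{n-1}\beta\alpha(X),\\
\W_m&=\alpha_i\sen_i=\alpha_i\nabla_i+\tfrac12\tr K-\tfrac{inm}{n-1}\beta .
\end{align*}
The Lichnerowicz formula gives
\[
\W_m^*\W_m-\sen^*\sen=\tfrac12\big(\mu+\alpha(J)\big)+\tfrac{n}{n-1}m^2=:\mathcal R .
\]
The terms linear in $m$ cancel because $\beta$ anticommutes with $\alpha$ and $K$ is symmetric. Under the DEC, $\mathcal R\geq0$. Integration by parts yields
\begin{equation}\label{eq-witten}
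\int_\Omega|\sen\psi|^2+\langle\psi,\mathcal R\psi\rangle-|\W_m\psi|^2=\int_{\p\Omega}\langle\psi,\B\psi\rangle,\qquad\B=-\alpha(\nu)\alpha_A\sen_A ,
\end{equation}
where $\nu$ is the outward normal and $A$ runs over tangential directions.

Along a hypersurface $\Sigma$, let $\nabla^\Sigma$ be the intrinsic spin connection, for which $\alpha(\nu)$ and $\beta$ are parallel. Let $K^\Sigma$ be the tangential part of $K$. Then
\begin{equation}\label{eq-tangential}
\sen_A=\nabla^\Sigma_A-\tfrac12\alpha(\nu)\alpha(\II e_A)+\tfrac12\alpha(K^\Sigma e_A)+\tfrac12\omega_A\alpha(\nu)+\tfrac{im}{n-1}\beta\alpha_A ,
\end{equation}
and hence
\begin{equation}\label{eq-B}
\B=\Dir+\tfrac12\alpha(\omega)+im\,\alpha(\nu)\beta-\tfrac12\big(H+P\alpha(\nu)\big),\qquad\Dir=-\alpha(\nu)\alpha_A\nabla_A^\Sigma .
\end{equation}
Split $\Sp|_\Sigma=\Sp_+\oplus\Sp_-$ into the $\pm1$ eigenbundles of $\alpha(\nu)$, and write $\psi=\psi_++\psi_-$. The operators
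\begin{equation}\label{eq-L}
\Lop_\pm=\alpha_A\big(\nabla^\Sigma_A\pm\tfrac12\omega_A\big)-im\beta
\end{equation}
exchange $\Sp_+$ and $\Sp_-$, and $\Lop_+^*=-\Lop_-$. By \eqref{eq-B}, $\B\psi_\pm=\pm\Lop_\pm\psi_\pm-\frac12\theta_\pm\psi_\pm$. Therefore
\begin{equation}\label{eq-form}
\int_\Sigma\langle\psi,\B\psi\rangle=\int_\Sigma2\Rea\langle\Lop_+\psi_+,\psi_-\rangle-\tfrac12\theta_+|\psi_+|^2-\tfrac12\theta_-|\psi_-|^2 .
\end{equation}

\section{Obstructions to DEC fill-ins}\label{sec-obstruction}

We first derive a family of inequalities satisfied by all fillable data. We then construct spinors that violate them when $\omega$ is large.

\subsection{A family of boundary inequalities}

\begin{prop}\label{prop-ineq}
Suppose that untrapped data $\Data$ has a spin DEC fill-in, with or without horizon. Then for every $m\in\mathbb R$ and every smooth section $u$ of $\Sp|_\Sigma$,
\begin{equation}\label{eq-ineq}
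\int_\Sigma\theta_\pm|u|^2\leq4\int_\Sigma\frac{|\Lop_\pm u|^2}{\theta_\mp}.
\end{equation}
\end{prop}

\begin{proof}
Replacing $K$ by $-K$ exchanges the two signs, so we treat the upper one. On the horizon, take $\nu$ pointing into $\Omega$. Impose $\psi_-=0$ on the components that are MOTS and $\psi_+=0$ on the others. By \eqref{eq-form}, the horizon then contributes nothing to \eqref{eq-witten}. On $\Sigma$, impose $\psi_+=0$. These are the usual chirality conditions, and they are elliptic for $\W_m$ \cite{BC,BB}.

Suppose that $\W_m\psi=0$ under these conditions. The left-hand side of \eqref{eq-witten} is nonnegative, and the right-hand side is $-\frac12\int_\Sigma\theta_-|\psi_-|^2$. So $\psi$ is $\sen$-parallel and vanishes on $\Sigma$, which gives $\psi=0$. The adjoint problem has the opposite chirality on each component. Since $\beta$ reverses chirality and $\beta\W_m^*\beta=\W_{-m}$, the adjoint problem also has trivial kernel.

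Hence, for each smooth section $u$ of $\Sp_+$, there is a smooth solution of $\W_m\psi=0$ with $\psi_+=u$ on $\Sigma$ and with the above conditions on the horizon. Completing the square in \eqref{eq-form} gives
\begin{equation}\label{eq-square}
\int_\Omega|\sen\psi|^2+\frac12\int_\Sigma\theta_-\Big|\psi_--\frac{2\Lop_+u}{\theta_-}\Big|^2\leq\int_\Sigma\frac{2|\Lop_+u|^2}{\theta_-}-\frac12\theta_+|u|^2 .
\end{equation}
This proves \eqref{eq-ineq} for sections of $\Sp_+$. If $u$ is a section of $\Sp_-$, apply this result to $\beta u$ with $-m$ in place of $m$, using $\Lop_{+,-m}\,\beta=-\beta\,\Lop_{+,m}$. The general case follows by adding the two inequalities.
\end{proof}

\begin{rem}\label{rem-cover}
Every orientable $3$-manifold is spin. If $n=3$ and $\Omega$ is not orientable, its orientation cover has two copies of $\Sigma$ in its boundary. The proof applies to the cover, with $\psi_+=u$ on one copy and $\psi_+=0$ on the other. The second copy adds $\frac12\int\theta_-|\psi_-|^2$ to the left-hand side of \eqref{eq-square}.
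\end{rem}

\subsection{Approximate zero modes}

The next lemma is H\"ormander's construction \cite{Hormander}, carried out for the square of \eqref{eq-L}.

\begin{lem}\label{lem-quasi}
Suppose that at a point $x_0\in\Sigma$ there is a vector $\xi\perp\omega$ with $0<|\xi|\leq\frac12|\omega|$ and
\begin{equation}\label{eq-bracket}
4\nabla\omega(\xi,\xi)+\nabla\omega(\omega,\omega)>0 .
\end{equation}
Let $m_0^2=\frac14|\omega(x_0)|^2-|\xi|^2$, and put
\[
\Lop_t=\alpha_A\big(\nabla^\Sigma_A+\tfrac t2\omega_A\big)-itm_0\beta .
\]
Then for every $N$ there are nonzero smooth sections $w_t$, supported in a fixed coordinate ball, with $\|\Lop_t^2w_t\|_{L^2}\leq C_Nt^{-N}\|w_t\|_{L^2}$ for all large $t$.
\end{lem}

\begin{proof}
Let $\mathsf p(x,\zeta)=(\zeta-\frac i2\omega)\cdot(\zeta-\frac i2\omega)+m_0^2$, where the dot is the complex bilinear extension of $\gamma$. For a complex function $\varphi$, the Clifford relations give
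\begin{equation}\label{eq-conj}
e^{-it\varphi}\Lop_t^2e^{it\varphi}=-t^2\,\mathsf p(x,d\varphi)+t\big(\nabla^\Sigma_Z+V\big)+\Lop_0^2,\qquad Z=2i\nabla\varphi+\omega .
\end{equation}
Here $V$ is an endomorphism that depends on $\varphi$ but not on $t$.

\emph{The phase.} Use normal coordinates at $x_0$. By the choice of $m_0$, we have $\mathsf p(x_0,\xi)=0$. At $(x_0,\xi)$, set
\[
a=\p_\zeta\mathsf p=2\xi-i\omega,\qquad b_j=-\p_{x^j}\mathsf p=i\xi^l\nabla_j\omega_l+\tfrac12\omega^l\nabla_j\omega_l .
\]
By \eqref{eq-bracket},
\[
\Ima(\bar a\cdot b)=2\nabla\omega(\xi,\xi)+\tfrac12\nabla\omega(\omega,\omega)>0 .
\]
Let $\kappa=\Ima(\bar a\cdot b)/|a|^2$ and $b'=b-i\kappa a$. Then $\Ima(\bar a\cdot b')=0$, that is, $\Rea a\cdot\Ima b'=\Ima a\cdot\Rea b'$. As $\Rea a$ and $\Ima a$ are linearly independent, there is a real symmetric matrix $\Phi_0$ with $\Phi_0a=b'$. The matrix $\Phi=\Phi_0+i\kappa I$ is symmetric, has positive definite imaginary part, and satisfies $\Phi a=b$.

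Rotate the coordinates $x=(x^1,x')$ so that $a^1\neq0$. Near $(x_0,\xi)$, the equation $\mathsf p(x,d\varphi)=0$ can be solved for $\p_1\varphi$. It therefore determines a formal power series $\varphi$ with $d\varphi(x_0)=\xi$ that agrees with $\xi\cdot x+\frac12x\cdot\Phi x$ on $\{x^1=0\}$. Differentiating the equation shows that the Hessian of $\varphi$ at $x_0$ maps $a$ to $b$. This Hessian has the same $x'x'$ block as $\Phi$, and $a^1\neq0$, so it equals $\Phi$. By Borel's lemma, we obtain a smooth $\varphi$ such that $\mathsf p(x,d\varphi)$ vanishes to infinite order at $x_0$, and $c|x|^2\leq\Ima\varphi\leq C|x|^2$ near $x_0$.

\emph{The amplitude.} We have $Z(x_0)=ia$, so $Z^1(x_0)\neq0$. Hence the equations
\[
(\nabla^\Sigma_Z+V)v_0=0,\qquad(\nabla^\Sigma_Z+V)v_j=-\Lop_0^2v_{j-1}\quad(1\leq j\leq N)
\]
can be solved in formal power series, with $v_0(x_0)\neq0$. Choose smooth sections with these Taylor series, and set
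\[
w_t=\chi\,e^{it\varphi}\sum_{j=0}^Nt^{-j}v_j ,
\]
where $\chi$ is a cut-off function with small support that equals $1$ near $x_0$. A function vanishing to infinite order at $x_0$, multiplied by $e^{-ct|x|^2}$, decays faster than every power of $t$. So \eqref{eq-conj} gives
\[
\Lop_t^2w_t=t^{-N}\chi e^{it\varphi}\Lop_0^2v_N+O(t^{-\infty}).
\]
Both $\|w_t\|_{L^2}$ and $\|\chi e^{it\varphi}\|_{L^2}$ are comparable to $t^{-(n-1)/4}$, and the lemma follows.
\end{proof}

\begin{thm}\label{thm-obstruction}
Let $\omega$ be a nondegenerate one-form on $(\Sigma,\gamma)$, and let $k\geq0$. There is $t_0=t_0(\gamma,\omega,k)$ such that, for $t\geq t_0$ and $H-|P|\geq t^{-k}$, the data $(\Sigma,\gamma,H,P,t\omega)$ has no spin DEC fill-in, with or without horizon. If $n=3$, it has none at all.
\end{thm}

\begin{proof}
Suppose that the left-hand side of \eqref{eq-bracket} vanished for every admissible pair $(x_0,\xi)$. Letting $\xi\to0$ would give $\nabla\omega(\omega,\omega)=0$, and then $\nabla\omega(\xi,\xi)=0$ for all $\xi\perp\omega$. So $\omega$ would be degenerate. Hence the expression is nonzero for some pair. It is odd in $\omega$, so Lemma \ref{lem-quasi} applies to $\omega$ or to $-\omega$.

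The operator $\Lop_t$ of the lemma is then $\Lop_+$ or $\Lop_-$ for the data $(\Sigma,\gamma,H,P,t\omega)$, with $m=tm_0$. The sections $w_t$ are supported in a ball, so they do not depend on the spin structure. If a fill-in exists, Proposition \ref{prop-ineq} and Remark \ref{rem-cover} give $\|u\|_{L^2}\leq2t^k\|\Lop_tu\|_{L^2}$ for all $u$. Applying this twice,
\[
\|w_t\|_{L^2}\leq4t^{2k}\|\Lop_t^2w_t\|_{L^2}\leq4C_Nt^{2k-N}\|w_t\|_{L^2}.
\]
For $N>2k$, this is impossible when $t$ is large.
\end{proof}

\section{A positive mass theorem and time-flat spheres}\label{sec-pmt}

In this section $n=3$, $\Sigma$ is a sphere, and $m=0$. The operators $\sen$, $\W=\W_0$ and $\B$ then preserve the two summands of $\Sp$, as do the chirality conditions. We work on the first summand $S$, which has rank two, and write $\sigma$ for the restriction of $\alpha$. We fix the orientation so that
\[
\sigma(X)\sigma(Y)=g(X,Y)+i\sigma(X\times Y).
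\]
The bundle $S$ has a parallel antilinear map $j$ with $j^2=-1$ and $j\sigma(X)=-\sigma(X)j$. The operator $\Dir$ is the intrinsic Dirac operator of $(\Sigma,\gamma)$. It commutes with $j$ and anticommutes with $\sigma(\nu)$.

\subsection{A spectral invariant of Bartnik data}

Write the Hodge decomposition of $\omega$ as $\omega=df+2\,\nu\times\nabla b$, and set
\[
U=e^{ib}e^{f\sigma(\nu)/2},\qquad\vartheta_\pm=e^{\mp f}\theta_\pm .
\]
Thus $\vartheta_\pm$ are the null expansions in a frame with $\dive\omega=0$. We regard a pair of functions $h=(h_+,h_-)$ as the endomorphism that equals $h_\pm$ on $S_\pm$. The Clifford relations give
\[
e^{-ib}\Dir e^{ib}=\Dir+\sigma(\nu\times\nabla b),\qquad e^{f\sigma(\nu)/2}\Dir e^{f\sigma(\nu)/2}=\Dir+\tfrac12\sigma(df).
\]
Therefore \eqref{eq-B} becomes
\begin{equation}\label{eq-gauge}
\B=U^*\big(\Dir-\tfrac12\vartheta\big)U .
\end{equation}
The coexact part of $\omega$ enters only through the phase of $U$.

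For smooth $h_\pm>0$, consider the eigenvalue problem $\Dir\phi=\frac\lambda2h\phi$. On a sphere, $\Dir$ has no kernel. The spectrum is symmetric, and the least positive eigenvalue is given by
\begin{equation}\label{eq-rayleigh}
\lambda_1(h)^2=\inf_{u\in\Gamma(S_+)}\frac{4\int_\Sigma h_-^{-1}|\Dir u|^2}{\int_\Sigma h_+|u|^2}.
\end{equation}
In particular, $\lambda_1$ is nonincreasing in $h_\pm$.

\begin{defn}
For spherical Bartnik data $\Data$, let $\lambda(\Data)\in(0,\infty]$ be the supremum of $\lambda_1(h)$ over all smooth $h_\pm>0$ with $h_\pm\geq\vartheta_\pm$.
\end{defn}

This number is invariant under boosts and does not depend on $b$. It equals $\lambda_1(\vartheta)$ for untrapped data, and it is infinite if $\theta_+\leq0$ or $\theta_-\leq0$.

If $h_+=h_-=h$, conformal covariance shows that $\frac12\lambda_1(h)$ is a Dirac eigenvalue of the metric $h^2\gamma$. B\"ar \cite{Bar92} proved that every Dirac eigenvalue of a $2$-sphere has square at least $4\pi/\mathrm{Area}$. Hence $\lambda_1(h)^2\int h^2\geq16\pi$, and by approximation
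\begin{equation}\label{eq-bar}
\lambda(\Data)^2\geq\frac{16\pi}{\int_\Sigma\max\{\vartheta_+,\vartheta_-,0\}^2}.
\end{equation}

\subsection{The positive mass theorem}

Let $(M,g,K)$ be connected and orientable, with boundary $\Sigma$ and one asymptotically flat end. This means that $g-\delta=O_2(r^{-q})$ and $K=O_1(r^{-q-1})$ for some $q>\frac12$, and that $\mu,J\in L^1$. Let $\nu$ point into $M$, and extend $r$ to a positive function on $M$. Let $\mathcal H$ be the space of spinors with $\nabla\psi\in L^2$ and $r^{-1}\psi\in L^2$.

We use two standard facts from Witten's proof \cite{Witten,PT,BC}. The first is the Poincar\'e inequality
\begin{equation}\label{eq-poincare}
\|\chi\|_{\mathcal H}\leq C\|\sen\chi\|_{L^2}.
\end{equation}
For the second, let $\psi_0$ vanish near $\Sigma$ and equal a constant spinor $\psi_\infty$ near infinity. If $\psi-\psi_0\in\mathcal H$ and $\W\psi=0$, then \eqref{eq-witten} gives
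\begin{equation}\label{eq-mass}
4\pi\big\langle\psi_\infty,(E+\sigma(p))\psi_\infty\big\rangle=\int_M|\sen\psi|^2+\langle\psi,\mathcal R\psi\rangle+\int_\Sigma\langle\psi,\B\psi\rangle .
\end{equation}

Let $E_+(h)\subset H^{1/2}(\Sigma)$ be the closed span of the solutions of $\Dir\phi=\frac\lambda2h\phi$ with $\lambda>0$. The boundary condition we need is not self-adjoint in general, so we solve the equation by an index argument.

\begin{lem}\label{lem-index}
The operator $\W:\{\chi\in\mathcal H:U\chi|_\Sigma\in E_+(h)\}\to L^2$ is Fredholm of index zero.
\end{lem}

\begin{proof}
Multiplication by $\tr K$ is compact from $\mathcal H$ to $L^2$, so we may replace $\W$ by $\W^0=\sigma(e_i)\nabla_i$. For $s\in[0,1]$, consider the boundary condition $U^s\chi\in E_+(h^s)$. It implies
\[
\int_\Sigma\langle\chi,\Dir\chi\rangle\geq-C\|\chi\|^2_{L^2(\Sigma)} .
\]
Then \eqref{eq-witten} with $K=0$ and Hardy's inequality give
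\[
\|\chi\|_{\mathcal H}\leq C\big(\|\W^0\chi\|_{L^2}+\|\chi\|_{L^2(\Sigma)}+\|r^{-1-q/2}\chi\|_{L^2}\big).
\]
The last two terms are compact on $\mathcal H$, so each of these problems is semi-Fredholm.

The operators $h^{-s/2}\Dir h^{-s/2}$ are elliptic, self-adjoint and invertible. Their positive spectral projections therefore depend continuously on $s$ as operators on $H^{1/2}$, and the index is independent of $s$.

At $s=0$ we have the Atiyah--Patodi--Singer condition. It is self-adjoint, because $\sigma(\nu)$ maps $E_+(1)$ onto the negative spectral subspace \cite{BB}. So the cokernel consists of the $L^2$ solutions of the same homogeneous problem. These lie in $\mathcal H$ by elliptic estimates. Conversely, harmonic spinors in $\mathcal H$ are $O(r^{-2+\varepsilon})$ for all $\varepsilon>0$ by the weighted elliptic theory \cite{Bartnik86}, so they lie in $L^2$. Thus the kernel and cokernel coincide.
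\end{proof}

\begin{thm}\label{thm-pmt}
Let $(M,g,K)$ be as above and satisfy the DEC. If the data $\Data$ induced on $\Sigma$ has $\lambda(\Data)\geq1$, then $E\geq|p|$. If $\lambda(\Data)>1$, then $E>|p|$.
\end{thm}

\begin{proof}
Given $\varepsilon\in(0,1)$, choose $h\geq\vartheta$ with $\lambda_1(h)\geq1-\varepsilon$. If $\phi=U\psi\in E_+(h)$, then \eqref{eq-gauge} gives
\begin{equation}\label{eq-lower}
\int_\Sigma\langle\psi,\B\psi\rangle\geq\frac12\int_\Sigma\big\langle\phi,(\lambda_1(h)h-\vartheta)\phi\big\rangle\geq-C\varepsilon\|\psi\|_{L^2(\Sigma)}^2 .
\end{equation}
The constant $C$ does not depend on $\varepsilon$ or $h$, since $(1-\varepsilon)h_\pm-\vartheta_\pm\geq-\varepsilon|\vartheta_\pm|$.

Take $\varepsilon$ small. Then \eqref{eq-mass} with $\psi_\infty=0$, together with \eqref{eq-poincare} and the trace inequality, shows that the operator in Lemma \ref{lem-index} is injective. So it is an isomorphism.

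Choose $|\psi_\infty|=1$ with $\sigma(p)\psi_\infty=-|p|\psi_\infty$. Solve $\W\chi=-\W\psi_0$ with this boundary condition, and let $\psi=\psi_0+\chi$. By \eqref{eq-poincare}, $\|\psi\|^2_{L^2(\Sigma)}\leq C(\|\sen\psi\|_{L^2}^2+1)$. Hence \eqref{eq-mass} and \eqref{eq-lower} give
\[
4\pi(E-|p|)\geq(1-C\varepsilon)\|\sen\psi\|_{L^2}^2-C\varepsilon .
\]
Letting $\varepsilon\to0$ proves the first claim.

If $\lambda(\Data)>1$, choose $h$ with $\lambda_1(h)>1$. The middle term of \eqref{eq-lower} is then positive unless $\psi|_\Sigma=0$. If $E=|p|$, the spinor $\psi$ would be parallel and vanish on $\Sigma$, which contradicts $\psi_\infty\neq0$.
\end{proof}

\begin{cor}\label{cor-hawking}
If $\int_\Sigma\max\{\vartheta_+,\vartheta_-,0\}^2\leq16\pi$, then $E\geq|p|$. In particular, this holds if $\Sigma$ is time flat and its Hawking mass
\[
\sqrt{\frac{|\Sigma|}{16\pi}}\Big(1-\frac1{16\pi}\int_\Sigma(H^2-P^2)\Big)
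\]
is nonnegative.
\end{cor}

\begin{proof}
Combine Theorem \ref{thm-pmt} with \eqref{eq-bar}. For a time-flat surface, the additive constant in $f$ can be chosen so that $\vartheta_+=\vartheta_-$, and then $\vartheta_\pm^2=H^2-P^2$.
\end{proof}

The sphere of area radius $r$ in the Schwarzschild slice of mass $E<0$ is time flat, and has $\int H^2=16\pi(1-2E/r)$. So the constant $16\pi$ cannot be increased.

\begin{rem}
On the unit round sphere, take $P=0$, a constant $H\in(0,2]$, and $\omega=t\,\nu\times\nabla b$. Assume that $|\nabla b|$ is not constant along the level curves of $b$. For every $t$, every extension as above has $E\geq|p|$, by Corollary \ref{cor-hawking}. For large $t$ there is no DEC fill-in, by Theorem \ref{thm-obstruction}.
\end{rem}

\subsection{The equality case}

\begin{prop}\label{prop-equality}
Let $\Data$ be untrapped and spherical, with a DEC fill-in $\Omega$ that may have a horizon. Then $\lambda(\Data)\geq1$, and the following hold.
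\begin{enumerate}
\item[(i)] If $\lambda(\Data)=1$, then $\Omega$ is orientable and has no horizon. Moreover, every solution of $\Dir\phi=\frac12\vartheta\phi$ has the form $U\psi|_\Sigma$ with $\sen\psi=0$ on $\Omega$.
\item[(ii)] If $\Omega$ carries a nonzero $\sen$-parallel spinor, then $\lambda(\Data)=1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $u$ be a section of $S_+$. As in Proposition \ref{prop-ineq}, solve $\W\psi=0$ with $(U\psi)_+=u$ on $\Sigma$. By \eqref{eq-gauge}, inequality \eqref{eq-square} becomes
\[
\int_\Omega|\sen\psi|^2+\frac12\int_\Sigma\vartheta_-\Big|(U\psi)_--\frac{2\Dir u}{\vartheta_-}\Big|^2\leq\int_\Sigma\frac{2|\Dir u|^2}{\vartheta_-}-\frac12\vartheta_+|u|^2 .
\]
With \eqref{eq-rayleigh}, this gives $\lambda(\Data)\geq1$. A parallel spinor satisfies $\B\psi=0$, so $U\psi$ is an eigenspinor with eigenvalue $1$. This proves (ii).

Now let $\lambda(\Data)=1$, let $\phi\neq0$ solve $\Dir\phi=\frac12\vartheta\phi$, and take $u=\phi_+$. The right-hand side vanishes, so $\sen\psi=0$ and $U\psi=\phi$. In particular, $\psi$ vanishes nowhere. If $\Omega$ were not orientable, Remark \ref{rem-cover} would force $\psi$ to vanish on the second copy of $\Sigma$. So $\Omega$ is orientable.

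It remains to exclude a horizon. The one-form $\eta(X)=\langle\psi,\sigma(X)\psi\rangle$ satisfies
\[
|\eta|=|\psi|^2>0,\qquad\nabla\eta=-|\eta|K .
\]
It is therefore closed, and its leaves are MOTS for the normal $\eta/|\eta|$. By the chirality condition, each horizon component is a leaf.

Flow such a component into $\Omega$ along $\pm\eta/|\eta|^2$. This flow preserves $\eta$, so it sweeps out disjoint closed leaves. They have uniformly bounded curvature, hence area bounded below, and they move with speed bounded below. As $\Omega$ has finite volume, some first leaf meets $\p\Omega$. If that leaf misses $\Sigma$, it is a horizon component and the flow has swept out all of $\Omega$, which is absurd. So it touches $\Sigma$ from inside. At the point of contact, its mean curvature with respect to $\nu$ is at least $H$, and it also equals $\pm P$. This contradicts $H>|P|$.
\end{proof}

\begin{thm}\label{thm-timeflat}
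Let $\Omega$ be a compact spacelike hypersurface immersed in $\mathbb R^{3,1}$, whose boundary $\Sigma$ is an untrapped time-flat sphere. Then $\Sigma$ lies in a spacelike hyperplane.
\end{thm}

\begin{proof}
We may assume that $\Omega$ is connected. The connection $\sen$ is the restriction of the spin connection of Minkowski space, so it has parallel spinors. By Proposition \ref{prop-equality}, $\lambda(\Data)=1$.

Since $\Sigma$ is time flat, we may normalise $f$ so that $\vartheta_+=\vartheta_-$. Then $j$ commutes with $\Dir-\frac12\vartheta$. Let $\phi\neq0$ lie in the kernel of this operator. By Proposition \ref{prop-equality}(i), both $\phi$ and $j\phi$ are parallel for $U\sen U^{-1}$ along $\Sigma$, and they vanish nowhere. From \eqref{eq-tangential},
\[
U\sen_AU^{-1}=\Big[\nabla^\Sigma_A-\tfrac12\sigma(\nu)\sigma(\II'e_A)\Big]+\Big[-i\,\p_Ab+\tfrac12\sigma(v_A)\Big],
\]
where
\begin{align*}
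\II'&=\cosh f\;\II-\sinh f\;K^\Sigma,\\
v_A&=\big(\cosh f\;K^\Sigma-\sinh f\;\II\big)e_A+(\omega_A-\p_Af)\,\nu .
\end{align*}
The first bracket commutes with $j$, and the second anticommutes with it. Hence the second bracket annihilates $\phi$. Taking the norm gives $\big((\p_Ab)^2+\frac14|v_A|^2\big)|\phi|^2=0$, so $v_A=0$.

Let $\tau$ be the unit timelike normal of $\Omega$ with derivative $K$. The tangential and normal parts of $v_A$ are the components of the derivative of $\tau'=\cosh f\,\tau-\sinh f\,\nu$ in the direction $e_A$. So $\tau'$ is a constant timelike vector, and it is normal to $\Sigma$.
\end{proof}

\section{Bartnik data with no fill-in with horizon}\label{sec-stationary}

We return to general $n\geq3$, with no spin assumption. We first show that the strict DEC at one point suffices to insert a horizon. We then determine when the DEC can be made strict.

\subsection{Inserting a horizon}

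The following lemma is a version of the neck construction of Gromov and Lawson \cite{GL}. It uses the change of lapse from \cite[Section 5.2]{EKM}.

\begin{lem}\label{lem-neck}
If a DEC fill-in of $\Data$ has $\mu>|J|$ at some interior point, then $\Data$ has a DEC fill-in with horizon.
\end{lem}

\begin{proof}
In geodesic polar coordinates about that point, write $g=ds^2+\gamma_s$ for $0<s\leq s_1$. Choose $s_1$ so small that $\mu-|J|\geq c_0>0$ there. For a function $z(s)\in[0,1)$, let $\ell=\sqrt{1-z}$ and $\tilde g=\ell^{-2}ds^2+\gamma_s$. Let $\tilde K$ have the same components in the frame $(\ell\p_s,e_A)$ as $K$ has in $(\p_s,e_A)$. If $H_s$ is the mean curvature of the geodesic spheres of $g$, then
\[
R_{\tilde g}=R_g+z(R_{\gamma_s}-R_g)+z'H_s .
\]
In the momentum density, the terms with a normal derivative or a second fundamental form are multiplied by $\ell$. The other terms are unchanged and are $O(1/s)$. Hence $|\tilde J|\leq|J|+Cz/s$, and
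\[
\tilde\mu-|\tilde J|\geq c_0+\tfrac12H_sz'+\frac{(n-1)(n-2)}{2s^2}z-\frac{Cz}s .
\]

Take $z=(s_0/s)^{n-5/2}$ on $(s_0,s_1/2]$, and multiply this expression by a fixed cut-off on $[s_1/2,s_1]$. Since $H_s=(n-1)/s+O(s)$, for small $s_1$ we obtain
\[
\tilde\mu-|\tilde J|\geq c_0+\frac z{4s^2}\qquad\text{on }(s_0,s_1/2].
\]
On $[s_1/2,s_1]$, the DEC holds once $s_0$ is small, because $z\to0$ in $C^1$ there.

Finally, multiply $\tilde K$ by a function of $s/s_0$ that vanishes for $s\leq2s_0$ and equals $1$ for $s\geq3s_0$. This changes $\tilde\mu-|\tilde J|$ by $O(1/s_0)$, in a region where it is at least $cs_0^{-2}$. So the DEC persists for small $s_0$.

The function $\ell^2$ has a simple zero at $s_0$. Hence $s$ is a smooth even function of the $\tilde g$-distance to $\{s=s_0\}$, and this sphere is a smooth totally geodesic boundary component. Since $\tilde K=0$ near it, it is a MOTS.
\end{proof}

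\subsection{Making the DEC strict}

Fix a DEC fill-in $(\Omega,g,K)$, and write $T_0=(\mu,J)$. We call a pair $T=(T^0,T')$, consisting of a function and a one-form, \emph{causal} if $T^0\geq|T'|_g$. We call it \emph{timelike} if this inequality is strict.

For other data $(\tilde g,\tilde K)$, let $\varrho=dV_{\tilde g}/dV_g$. Let $\mathsf I$ be the positive $g$-symmetric endomorphism with $\tilde g=g(\mathsf I\,\cdot,\mathsf I\,\cdot)$. Following the idea of Corvino and Huang \cite{CH}, we consider the equation
\begin{equation}\label{eq-modified}
\Psi(\tilde g,\tilde K):=\big(\varrho\tilde\mu,\ \varrho\tilde J\circ\mathsf I^{-1}\big)=T .
\end{equation}
The data $(\tilde g,\tilde K)$ satisfies the DEC exactly where $T$ is causal, and the strict DEC exactly where $T$ is timelike.

Let $\mathcal K$ be the kernel of the formal adjoint of $D\Psi$ at $(g,K)$. Its elements are pairs $(N,X)$, consisting of a function and a vector field. Varying $\tilde K$ gives the equation
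\begin{equation}\label{eq-kid1}
\mathcal L_Xg+2NK=0 .
\end{equation}
Varying $\tilde g$ expresses $\nabla^2N-(\Delta N)g$, and hence $\nabla^2N$, linearly in terms of the $1$-jet of $(N,X)$. Differentiating \eqref{eq-kid1} does the same for $\nabla^2X$. Consequently, every distributional solution is smooth up to $\p\Omega$, and it is determined by its $1$-jet at one point. In particular, $\mathcal K$ is finite dimensional.

Where $N>0$, we can identify the second equation geometrically. Consider the Killing development
\begin{equation}\label{eq-development}
\mathbf g=-N^2(dx^0)^2+g_{ij}(dx^i+X^idx^0)(dx^j+X^jdx^0).
\end{equation}
By \eqref{eq-kid1}, its slices have second fundamental form $K$. Let $\mathbf G$ be its Einstein tensor. In the ADM decomposition, its Einstein--Hilbert action per unit time is $2\int(N\mu+J(X))$, up to boundary terms. By \eqref{eq-kid1}, this expression is stationary with respect to the momentum. So a compactly supported variation $\dot g$ changes $\int(N\tilde\mu+\tilde J(X))\,dV_{\tilde g}$ by $-\frac12\int N\mathbf G^{ij}\dot g_{ij}$. The factor $\mathsf I^{-1}$ in \eqref{eq-modified} contributes a further $-\frac12\int\dot g(J,X)$. Thus the second equation is
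\begin{equation}\label{eq-kid2}
N\mathbf G_{ij}=-\tfrac12(J_iX_j+J_jX_i).
\end{equation}

Define $\Pi T\in\mathcal K^*$ by
\[
(\Pi T)(N,X)=\int_\Omega NT^0+T'(X).
\]
Fix an open ball $O$ whose closure lies in the interior of $\Omega$. No nonzero element of $\mathcal K$ vanishes on $O$. We can therefore choose a space $F\subset C_c^\infty(O)$ of pairs such that $\Pi:F\to\mathcal K^*$ is an isomorphism. The next lemma is proved in Appendix \ref{app}.

\begin{lem}\label{lem-deform}
Let $T_1$ be smooth and compactly supported in the interior of $\Omega$, with $\Pi T_1=0$. For all small $s$, there is smooth data that agrees with $(g,K)$ to infinite order along $\p\Omega$ and satisfies
\[
\Psi=T_0+sT_1+\rho_s,\qquad\rho_s\in F,\quad\rho_s=O(s^2).
\]
\end{lem}

\begin{thm}\label{thm-stationary}
Suppose that $\Data$ has no DEC fill-in with horizon, and let $(\Omega,g,K)$ be a DEC fill-in of $\Data$. Then there is a smooth pair $(N,X)$ on $\Omega$, with $N\geq|X|$ and with $N>0$ in the interior, that has the following property. Over the interior of $\Omega$, the metric \eqref{eq-development} induces $(g,K)$ on its slices, and its Killing field $Y=\p_0$ satisfies
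\[
\mathbf G=\frac\mu{N^2}\,Y^\flat\otimes Y^\flat,\qquad\mu\,\mathbf g(Y,Y)=0 .
\]
\end{thm}

\begin{proof}
Let $\mathcal C$ be the convex cone of pairs $T_1=T_2+\zeta T_0$, where $T_2$ and the function $\zeta$ are smooth and compactly supported in the interior of $\Omega$, and $T_2$ is causal everywhere and timelike on $\overline O$. Adding a small element of $F$ to such a pair gives another. Hence $\Pi\mathcal C$ is an open convex subset of $\mathcal K^*$.

Suppose that $\Pi T_1=0$ for some $T_1\in\mathcal C$. Lemma \ref{lem-deform} then gives data inducing $\Data$ with
\[
\Psi=(1+s\zeta)T_0+sT_2+\rho_s .
\]
For small $s>0$, the right-hand side is causal everywhere and timelike on $O$. By Lemma \ref{lem-neck}, $\Data$ has a fill-in with horizon, contrary to the hypothesis.

So $0\notin\Pi\mathcal C$. By separation, there is a nonzero $(N,X)\in\mathcal K$ that pairs nonnegatively with every element of $\mathcal C$, and hence with every limit of such elements. Varying $T_2$ and $\zeta$ gives
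\[
N\geq|X|,\qquad N\mu+J(X)=0 .
\]
At an interior zero of $N$, the inequality $N\geq|X|$ would force the whole $1$-jet of $(N,X)$ to vanish. Hence $N>0$ in the interior.

Where $\mu>0$, the two relations and the DEC force $|X|=N$ and $J=-\mu X/N$. Where $\mu=0$, we have $J=0$. Now \eqref{eq-kid2} gives $\mathbf G_{ij}=\mu X_iX_j/N^2$. By the Gauss and Codazzi equations, the remaining components of $\mathbf G$ are $\mu$ and $J$. This proves the formula for $\mathbf G$.
\end{proof}

A fill-in with horizon has a positive lower bound for the area of hypersurfaces that separate $\Sigma$ from the horizon. Theorem \ref{thm-stationary} therefore shows that the Bartnik--Bray inner mass of $\p\Omega$, as defined in \cite{EKM}, is positive for every DEC fill-in $\Omega$ that is not of the above form.

\begin{rem}\label{rem-pp}
The conclusion cannot be improved to vacuum. Consider a pp-wave
\[
-2\,du\,dv+Q(u,x,y)\,du^2+dx^2+dy^2,\qquad Q_{xx}+Q_{yy}<0 .
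\]
It satisfies the DEC, is nowhere vacuum, and has parallel spinors. A small ball in a spacelike slice has untrapped boundary. By Proposition \ref{prop-equality}, the Bartnik data of this boundary has $\lambda=1$, and so it has no DEC fill-in with horizon.
\end{rem}

\appendix

\section{Proof of Lemma \ref{lem-deform}}\label{app}

Extend $(g,K)$ smoothly to a slightly larger manifold. Let $H^k_\Omega$ denote the $H^k$ sections supported in $\Omega$. This space is the closure of the smooth sections compactly supported in the interior. Fix $k>n$.

\emph{A semilinear form of the equation.} Use the contravariant tensors
\[
C=\varrho^2\tilde g^{-1},\qquad\pi=\varrho\big(\tilde K-(\tr_{\tilde g}\tilde K)\tilde g\big)^\sharp
\]
as unknowns. They determine $(\tilde g,\tilde K)$. Comparing the terms with the highest derivatives shows that
\[
2\varrho^2\tilde\mu=-\nabla_i\nabla_jC^{ij}+\cdots,\qquad\varrho\tilde J^i=\nabla_j\pi^{ij}+\cdots .
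\]
Here $\nabla$ is the connection of $g$, and the dots denote smooth functions of $(x,C,\nabla C,\pi)$.

Let $w=(w_1,w_2)$ be the deviation of $(C,\pi)$ from its value at $(g,K)$. After multiplication by an invertible matrix depending on $C$, the equation $\Psi=T_0+T$ becomes
\begin{equation}\label{eq-semilinear}
\mathsf Pw+\mathsf N(x,w_1,\nabla w_1,w_2,T)=0,\qquad\mathsf Pw=\big(-\nabla_i\nabla_jw_1^{ij},\ \nabla_jw_2^{ij}\big).
\end{equation}
The function $\mathsf N$ is smooth and vanishes when $w$ and $T$ do. Up to a factor $2$ in the first component, the linearisation of \eqref{eq-semilinear} is $(w,T)\mapsto D\Psi\,w-T$.

\emph{A parametrix that preserves supports.} We use kernels supported in a cone, as in \cite{MT}. Take a chart in which $\Omega$ is locally $\{x^n\geq0\}$, or an interior chart. Let $a\in C^\infty(S^{n-1})$ have integral $1$ and support in $\{x^n>0\}$. The vector field $a(x/|x|)\,x/|x|^n$ has divergence $\delta_0$. Cut it off outside a small ball, and let $R^i$ be convolution with its $i$th component.

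The operators $R^i$ commute, have order $-1$, and preserve the property of being supported in $\{x^n\geq0\}$. Moreover, $\p_iR^i-1$ is smoothing. For $y=(y^0,y^i)$, set
\[
w_1^{ij}=-R^iR^jy^0,\qquad w_2^{ij}=R^iy^j+R^jy^i-R^iR^j\p_ly^l .
\]
Then $-\p_i\p_jw_1^{ij}=y^0$ and $\p_jw_2^{ij}=y^i$, modulo smoothing operators. A partition of unity now gives a single operator $\mathsf S$ such that, for all $l\geq0$,
\[
\mathsf S:H^l_\Omega\to H^{l+2}_\Omega\times H_\Omega^{l+1},\qquad\mathsf P\mathsf S-1:H^l_\Omega\to H^{l+1}_\Omega
\]
are bounded.

\emph{Solving the equation.} The operator $D\Psi\circ\mathsf S$ on $H^k_\Omega$ is a compact perturbation of an isomorphism. Its range is therefore closed and has finite codimension. So the subspace
\[
D\Psi(\mathsf SH^k_\Omega)+D\Psi(C_c^\infty)+F
\]
is closed, where $C_c^\infty$ refers to the interior of $\Omega$. A functional that annihilates this subspace is an element of $\mathcal K$ orthogonal to $F$, so it is zero. Hence there is a finite dimensional space $\mathcal E\subset C_c^\infty$ such that
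\[
(y,e,\rho)\mapsto D\Psi(\mathsf Sy+e)-\rho
\]
maps $H^k_\Omega\times\mathcal E\times F$ onto $H^k_\Omega$.

The implicit function theorem gives a smooth curve of solutions of \eqref{eq-semilinear} through zero, with $w=\mathsf Sy_s+e_s$ and $T=sT_1+\rho_s$. Differentiate at $s=0$ and apply $\Pi$. This gives $\Pi\dot\rho=-\Pi T_1=0$, so $\rho_s=O(s^2)$.

\emph{Regularity.} Suppose that $y_s\in H^l_\Omega$ with $l\geq k$. Then the term $\mathsf N$ in \eqref{eq-semilinear} lies in $H^{l+1}_\Omega$, and so does
\[
y_s=-(\mathsf P\mathsf S-1)y_s-\mathsf Pe_s-\mathsf N .
\]
By induction, $w$ is smooth on the larger manifold and supported in $\Omega$. It therefore vanishes to infinite order along $\p\Omega$. \qed

\end{document}
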